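\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TC}{\operatorname{TC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[A short proof of Massri's theorem on quadratic hulls]
{A short proof of Massri's theorem on quadratic hulls of osculating varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the scheme cut out by all quadrics through the $p$-osculating
variety of the rational normal curve of degree $r\ge2p+3$. Massri proved
that it is a complete intersection for $p\ge\binom{r-2p-1}{2}$, that it is
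integral if the inequality is strict, and that in the case of equality it
is reducible unless $(p,r)=(1,5)$. We give a short self-contained proof.
The quadrics are written as symmetric polynomials divisible by
$(s-t)^{2p+2}$. A few explicit quadrics span linear spaces that miss the
loci of large corank, and this bounds the dimension of the locus where the
Jacobian criterion fails. No Hahn polynomials or Clebsch--Gordan
coefficients are needed.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$. Inside $\PP S^r(\C^2)$, the binary forms having a
root of multiplicity at least $r-p$ make up the $p$-osculating variety
\[
 T^pc_r=\{[\ell^{\,r-p}g]:\ell\in\C^2\setminus0,\ g\in S^p(\C^2)\setminus0\}
\]
of the rational normal curve $c_r$. Its \emph{quadratic hull} $X_{p,r}$ is
the subscheme whose ideal is generated by $I(T^pc_r)_2$. These quadrics are
known to be spanned by the coefficients of the transvectants $(f,f)_{2m}$
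with $m>p$, and their zero set is $T^pc_r$ when $r>4p$; see the
introduction of \cite{MassriHull} and the earlier work quoted there.
Neither fact is used below. Our purpose is to give a simpler proof of the
following result of Massri \cite[Theorem~1.1]{MassriHull}.

\begin{theorem}\label{thm:main}
Fix integers $p\ge0$ and $r\ge2p+3$, put
\[
 M=\binom{r-2p}{2},\qquad N=\binom{r-2p-1}{2},
\]
and suppose that $p\ge N$.
\begin{enumerate}
\item The scheme $X_{p,r}$ is a complete intersection of $M$ quadrics, of
dimension $2p+1-N$ and degree $2^M$.
\item For $p>N$ it is integral and normal, and it is strictly larger than
$T^pc_r$.
\item For $p=N$ and $(p,r)\ne(1,5)$ it has reducible support, while
$X_{1,5}$ and $T^1c_5$ are equal as schemes.
\end{enumerate}
\end{theorem}

Normality is not part of Massri's statement, although it can also be
deduced from his proof. The hypothesis $p\ge N$ says exactly that the
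expected dimension $r-M=2p+1-N$ is at least $\dim T^pc_r=p+1$.

Let $S\subset X_{p,r}$ be the locus where the differentials of the $M$
equations are dependent. We derive the theorem from the inequality
\[
 \dim S\le N+1.
\]
It is standard to bound such a locus by viewing it inside a union of kernels
of quadrics. For instance, $M$ quadrics define a normal complete
intersection if all their non-trivial combinations have rank at least $2M+1$
\cite[Lemma~2.1]{KP}. In our case the least rank is $2p+3$, so that
criterion applies only for $p\ge M-1$. To reach $p\ge N$ one must also show
that quadrics of small rank are rare.

Massri does this at the highest weight point $o=[x^r]$. He describes all the
initial forms of the equations by means of Hahn polynomials, stratifies
their span by the pattern of zeros on the first non-zero antidiagonal, and
treats one exceptional stratum separately. He then computes the associated
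graded ring of $X_{p,r}$ at $o$. From \cite{MassriHull} we keep the
reduction to $o$, the incidence count of kernels, the use of triangular
minors, the appeal to Serre's criterion, and the degree comparison for
$p=N$. The rest is replaced by three observations.

First, the equations correspond to symmetric polynomials divisible by
$(s-t)^{2p+2}$. Describing equations by their vanishing along a diagonal is
a known device; see \cite[\S2.2]{Choe} for a general version. One
differentiation gives both this description and the lower bound for the
rank. Second, a single quadric on each antidiagonal is enough, and its
entries are binomial coefficients or differences of two of them. These
quadrics span linear spaces disjoint from the loci of large corank, and the
projective dimension theorem then bounds those loci with no analysis of zero
patterns. This is the main simplification. Third, we pass to the tangent
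cone of the set $S$ rather than that of the scheme $X_{p,r}$. Only its
dimension matters, so elimination and associated graded rings are not
needed. The proof cites only textbook results.

The bound on $S$ also applies to every linear subsystem of the equations.
In Corollary~\ref{cor:subsystems} we use this to extend Massri's corollary
on the varieties of \cite{Massri2013}.

\section{The equations at the highest weight point}\label{sec:equations}

From now on $p\ge0$ and $r\ge2p+3$. The hypothesis $p\ge N$ is not needed
until Section~\ref{sec:global}. We abbreviate
\[
 V=S^r(\C^2),\qquad X=X_{p,r},\qquad I_2=I(T^pc_r)_2,
\]
and put $n=2p+2$ and $d=r-n\ge1$. Then $M=\binom{d+2}{2}$ and
$N=\binom{d+1}{2}$.

Write binary forms as $f=\sum_ia_i\binom rix^{r-i}y^i$. In the coordinates
$a_0,\ldots,a_r$ we have
\[
 \gamma(t):=(x+ty)^r=(1,t,\ldots,t^r).
\]
The derivatives $\gamma(t),\gamma'(t),\ldots,\gamma^{(p)}(t)$ span
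$(x+ty)^{r-p}S^p(\C^2)$. As $t$ runs through $\C$, these subspaces fill a
dense subset of the cone over $T^pc_r$.

Let $q=\sum b_{ij}a_ia_j$ be a quadratic form on $V$, with $b_{ij}=b_{ji}$,
and let $B_q$ be the symmetric bilinear form with matrix $(b_{ij})$. The
\emph{symbol} of $q$ is
\[
 F_q(s,t)=B_q(\gamma(s),\gamma(t))=\sum_{i,j}b_{ij}s^it^j.
\]
Every symmetric polynomial of degree at most $r$ in each variable is the
symbol of exactly one quadratic form.

\begin{lemma}\label{lem:symbols}
The symbols of the elements of $I_2$ are the polynomials $(s-t)^nG(s,t)$,
with $G$ symmetric and of degree at most $d$ in each variable. In particular
$\dim I_2=M$. Every non-zero element of $I_2$ has rank at least $n+1$.
\end{lemma}

\begin{proof}
Let $q\ne0$. Since $F_q$ is symmetric, the exact power of $s-t$ dividing it
is even. Write $F_q=(s-t)^{2m}P(s,t)$ with $P(t,t)\not\equiv0$.
Differentiating $i$ times in $s$ and $j$ times in $t$, and then setting
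$s=t$, we find
\begin{equation}\label{eq:gram}
 B_q\bigl(\gamma^{(i)}(t),\gamma^{(j)}(t)\bigr)=
 \begin{cases}
 0,& i+j<2m,\\
 (-1)^j(2m)!\,P(t,t),& i+j=2m.
 \end{cases}
\end{equation}
Now $q\in I_2$ if and only if the left side vanishes identically for all
$i,j\le p$. This holds if $m>p$, and it fails for $i=j=m$ if $m\le p$. Hence
$q\in I_2$ exactly when $2m\ge n$, which is the first assertion.

Choose $t$ with $P(t,t)\ne0$. By \eqref{eq:gram}, the Gram matrix of
$\gamma(t),\ldots,\gamma^{(2m)}(t)$ vanishes above its antidiagonal and has
no zero on it. It is therefore invertible, so $q$ has rank at least $2m+1$.
For $q\in I_2$ this is at least $n+1$.
\end{proof}

Let $e=\gamma(0)=x^r$ and $o=[e]$, and let $H\subset V$ be the hyperplane
$a_0=0$. The map $v\mapsto[e+v]$ identifies $H$ with an affine chart centred
at $o$. Define
\begin{align*}
 W&=\{q\in I_2:B_q(e,\cdot)=0\},\\
 E&=\{w\in H:B_q(e,w)=0\text{ for all }q\in I_2\}.
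\end{align*}
Thus $W$ consists of the equations that are singular at $o$, and $E$ is the
Zariski tangent space of $X$ at $o$.

The linear form $B_q(e,\cdot)=\sum_jb_{0j}a_j$ has the same coefficients as
$F_q(0,t)=t^nG(0,t)$, and $G(0,t)$ can be any polynomial of degree at most
$d$. So these linear forms fill the span of $a_n,\ldots,a_r$, and
\begin{equation}\label{eq:WE}
 \dim W=M-(d+1)=N,
 \qquad
 E=\{a_0=a_n=a_{n+1}=\cdots=a_r=0\}.
\end{equation}
Moreover, $q$ lies in $W$ if and only if $st$ divides $G$.

\section{The corank estimate}\label{sec:corank}

For $q\in W$, let $K_q\subset E$ be the kernel of the restriction of $B_q$
to $E$, and put $\kappa(q)=\dim K_q$. By \eqref{eq:WE}, $\kappa(q)$ is the
corank of the submatrix $(b_{ij})_{1\le i,j\le n-1}$.

\begin{lemma}\label{lem:corank}
The function $\kappa$ has the following properties.
\begin{enumerate}
\item For every non-zero $q\in W$ we have $\kappa(q)\le2d$.
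\item For $2\le c\le2d$ there is a subspace $W_c\subset W$ of dimension
$c-1$ whose non-zero elements all satisfy $\kappa(q)\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matrix of $q$ has rank at least $n+1$ by Lemma~\ref{lem:symbols},
and its row and column of index $0$ vanish. Deleting the $d+1$ rows and the
$d+1$ columns of index $n,\ldots,r$ lowers the rank by at most $2d+2$. The
submatrix above therefore has rank at least $n-1-2d$.

(2) For $2\le k\le2d$, let $g_k$ be the quadratic form with symbol
\[
 (st)^h(s-t)^n\quad\text{if }k=2h,
 \qquad
 (st)^h(s+t)(s-t)^n\quad\text{if }k=2h+1.
\]
It lies in $W$, because $h\ge1$ and $\lceil k/2\rceil\le d$. All $n+1$
coefficients of $(s-t)^n$ are non-zero. The $n+2$ coefficients of
$(s+t)(s-t)^n$ are
\[
 \pm\left(\binom nl-\binom n{l-1}\right),\qquad 0\le l\le n+1,
\]
and they are non-zero because $n$ is even. Hence the $(i,j)$ entry of $g_k$
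is non-zero exactly when $i+j=n+k$ and $i,j\ge h$. In particular the $g_k$
are linearly independent.

Let $W_c$ be the span of $g_2,\ldots,g_c$. Given $0\ne q\in W_c$, let $k$ be
the least index for which $g_k$ occurs in $q$. The block
$(b_{ij})_{k+1\le i,j\le n-1}$ of the matrix of $q$ vanishes above its
antidiagonal $i+j=n+k$ and has no zero on it. So the block is invertible,
and $\kappa(q)\le k\le c$. (If the block is empty, then
$\kappa(q)\le n-1\le k$ holds trivially.)
\end{proof}

\begin{proposition}\label{prop:kernels}
The set $\Sigma=\bigcup_{0\ne q\in W}K_q$ has dimension at most $N+1$.
\end{proposition}

\begin{proof}
Consider the closed subsets $Z_c=\{[q]:\kappa(q)\ge c\}$ of
$\PP W=\PP^{N-1}$. They are empty for $c>2d$, by Lemma~\ref{lem:corank}(1).
We claim that each non-empty $Z_c$ satisfies
\[
 \dim Z_c\le N+1-c.
\]
This is trivial for $c\le2$. For $3\le c\le2d$, Lemma~\ref{lem:corank}(2)
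says that $Z_c$ is disjoint from the linear space $\PP W_{c-1}$, of
dimension $c-3$. By the projective dimension theorem,
$\dim Z_c+(c-3)<N-1$, which is the claim.

It follows that, for each $c$, the pairs $([q],v)$ with $\kappa(q)=c$ and
$v\in K_q$ form a set of dimension at most $(N+1-c)+c=N+1$. The set $\Sigma$
is the union of the projections of these finitely many sets to $E$.
\end{proof}

\section{The tangent cone of the degeneracy locus}\label{sec:cone}

The differential of $q$ at $f\in V$ is $2B_q(f,\cdot)$. So the closed subset
of $X$ where a basis of $I_2$ has dependent differentials is
\[
 S=\{[f]\in X:B_q(f,\cdot)=0\text{ for some }0\ne q\in I_2\}.
\]
Both $X$ and $S$ are stable under the connected group $SL_2$, and hence so
are their irreducible components. Every non-empty closed stable set contains
$o$: it contains a point $[f]$ with $f(1,0)\ne0$, and $[f(x,\varepsilon y)]$
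tends to $o$ as $\varepsilon\to0$. Therefore
\begin{equation}\label{eq:through-o}
 \text{every irreducible component of $X$ or of $S$ contains $o$.}
\end{equation}

We recall two facts about the tangent cone $\TC_0(Y)$ of an algebraic set
$Y\subset\C^r$ at the point $0\in Y$; see \cite[Chapter~9, \S7]{CLO}. Its
dimension is the local dimension of $Y$ at $0$. Its points are the limits
$\lim\tau_\nu v_\nu$, where $v_\nu\in Y$ tends to $0$ and $\tau_\nu\in\C$.

\begin{proposition}\label{prop:S}
In the chart $H$ we have $\TC_o(S)\subset\Sigma$. Consequently
$\dim S\le N+1$.
\end{proposition}

\begin{proof}
Let $v=\lim\tau_\nu v_\nu$, where $v_\nu\in H$ tends to $0$ and
$[e+v_\nu]\in S$. Since $S\subset X$, the vector $v$ lies in the tangent
space $E$. Fix a norm on $I_2$, and choose $q_\nu\in I_2$ of norm one with
\[
 B_{q_\nu}(e+v_\nu,\cdot)=0.
\]
After passing to a subsequence, $q_\nu$ converges to some $q\ne0$. In the
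limit $B_q(e,\cdot)=0$, so $q\in W$.

Let $w\in E$. Then $B_{q_\nu}(e,w)=0$ by the definition of $E$, so
$B_{q_\nu}(v_\nu,w)=0$. Multiplying by $\tau_\nu$ and passing to the limit
gives $B_q(v,w)=0$. Thus $v\in K_q\subset\Sigma$.

By \eqref{eq:through-o}, the dimension of $S$ is its local dimension at $o$.
Hence $\dim S=\dim\TC_o(S)\le N+1$, by Proposition~\ref{prop:kernels}.
\end{proof}

\section{From the degeneracy locus to the quadratic hull}\label{sec:global}

We use the following form of Serre's criterion
\cite[Chapter~II, Proposition~8.23]{Hartshorne}. A local complete
intersection in a smooth variety is Cohen--Macaulay, and it is normal if and
only if it is regular in codimension one. For convenience we repeat the
statement to be proved.

\begin{maintheorem}
Suppose that $r\ge2p+3$ and $p\ge N$.
\begin{enumerate}
\item The scheme $X_{p,r}$ is a complete intersection of $M$ quadrics, of
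dimension $2p+1-N$ and degree $2^M$.
\item For $p>N$ it is integral and normal, and it is strictly larger than
$T^pc_r$.
\item For $p=N$ and $(p,r)\ne(1,5)$ it has reducible support, while
$X_{1,5}$ and $T^1c_5$ are equal as schemes.
\end{enumerate}
\end{maintheorem}

\begin{proof}
We begin with the classical formulas
\begin{equation}\label{eq:T}
 \dim T^pc_r=p+1,\qquad \deg T^pc_r=(p+1)(r-p).
\end{equation}
The morphism $\PP^1\times\PP^p\to\PP V$ given by
$([\ell],[g])\mapsto[\ell^{\,r-p}g]$ is injective, because $r-p>p$. It is
thus birational onto $T^pc_r$. It pulls $\mathcal O(1)$ back to
$\mathcal O(r-p,1)$, whose top self-intersection is $(p+1)(r-p)$. This
proves \eqref{eq:T}.

(1) By Lemma~\ref{lem:symbols}, $X$ is defined by $M$ quadrics. Each of its
components therefore has dimension at least
\[
 r-M=2p+1-N\ge N+1.
\]
By the Jacobian criterion, $X\setminus S$ is smooth of dimension $r-M$. A
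component of larger dimension would have to lie in $S$, which
Proposition~\ref{prop:S} rules out. So $X$ is a complete intersection of
dimension $2p+1-N$, and its degree is $2^M$ by B\'ezout's theorem.

(2) The singular locus of $X$ lies in $S$, so its codimension in $X$ is at
least
\[
 (2p+1-N)-(N+1)=2(p-N)\ge2.
\]
Hence $X$ is normal. Distinct components of a normal scheme are disjoint, so
$X$ is integral by \eqref{eq:through-o}. Its dimension exceeds $p+1$, so it
is strictly larger than $T^pc_r$.

(3) Here $\dim X=p+1$, so $T^pc_r$ is a component of $X$. Suppose that it is
the only one. Then $(p+1)(r-p)$ divides $2^M$, so $p+1$ and $r-p=p+2+d$ are
both powers of two. The second is the larger, whence $p+2+d\ge2(p+1)$, that
is,
\[
 d\ge p=\frac{d(d+1)}2.
\]
This forces $d=p=1$ and $r=5$.

Finally, $X_{1,5}$ is of pure dimension two, and
$\deg X_{1,5}=8=\deg T^1c_5$. So $T^1c_5$ is its only component and has
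multiplicity one. A generically reduced Cohen--Macaulay scheme is reduced,
and therefore $X_{1,5}=T^1c_5$.
\end{proof}

The estimate for $S$ passes directly to subsystems of $I_2$.

\begin{corollary}\label{cor:subsystems}
Suppose that $r\ge2p+3$ and $p\ge N$, and let $U\subset I_2$ be a subspace
of dimension $u\ge1$. Then the zero scheme $Y$ of $U$ is a complete
intersection of $u$ quadrics. For $p>N$ it is integral and normal.
\end{corollary}

\begin{proof}
Inside $Y$, the scheme $X$ is cut out by $M-u$ further quadrics. Since
$\dim X=r-M$, the projective dimension theorem gives $\dim Y=r-u$. Let
$S_U\subset Y$ be the locus where a basis of $U$ has dependent
differentials. Then $S_U\cap X\subset S$, and the same theorem gives
$\dim S_U\le N+1+M-u$. So $S_U$ has codimension at least $2(p-N)$ in $Y$,
and $Y$ is normal for $p>N$. A complete intersection of positive dimension
in $\PP^r$ is connected, so $Y$ is then integral.
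\end{proof}

For example, let $U$ be spanned by the $2r-4m+1$ coefficients of
$(f,f)_{2m}$, where $m\ge1$ and $r\ge2m+1$. Its zero scheme is the variety
$M_m$ of \cite{Massri2013}. As an $SL_2$-module, $U$ is generated by
$\sum_k(-1)^k\binom{2m}{k}a_ka_{2m-k}$, which has symbol $(s-t)^{2m}$. Hence
$U\subset I(T^{m-1}c_r)_2$. Taking $p=m-1$, we recover the last corollary of
\cite{MassriHull}: $M_m$ is a complete intersection for
$m-1\ge\binom{r-2m+1}{2}$, and it is integral (indeed normal) when this
inequality is strict.

\begin{thebibliography}{9}

\bibitem{Choe}
J.~Choe,
\emph{Quadratic equations of tangent varieties via four-way tensors of
linear forms},
arXiv:2510.01908 (2025).

\bibitem{CLO}
D.~Cox, J.~Little and D.~O'Shea,
\emph{Ideals, Varieties, and Algorithms},
4th ed., Undergraduate Texts in Mathematics, Springer, 2015.

\bibitem{Hartshorne}
R.~Hartshorne,
\emph{Algebraic Geometry},
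Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{KP}
D.~Kazhdan and A.~Polishchuk,
\emph{Schmidt rank of quartics over perfect fields},
arXiv:2110.10244 (2021).

\bibitem{Massri2013}
C.~Massri,
\emph{Quadratic equations of projective $PGL_2(\C)$-varieties},
arXiv:1105.0724v3 (2013).

\bibitem{MassriHull}
C.~Massri,
\emph{Quadratic hulls of osculating varieties of rational normal curves},
arXiv:2610.28499 (2026).

\end{thebibliography}

\end{document}
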